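\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\newcommand\Par{\operatorname{Par}}
\newcommand\UD{\operatorname{UD}}
\newcommand\vx{\mathbf x}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\la{\lambda}
\newcommand\ka{\kappa}
\newcommand\ep{\varepsilon}
\newcommand\cD{\mathcal D}
\newcommand\cL{\mathcal L}
\newcommand\ket[1]{|#1\rangle}
\newcommand\bra[1]{\langle#1|}
\newcommand\ip[1]{\langle#1\rangle}

\begin{document}

\title[Cylindric Hall--Littlewood and Macdonald functions]{Bounded Littlewood identities for cylindric Hall--Littlewood and Macdonald functions}
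\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huh, Kim, Krattenthaler and Okada evaluated the sum of all $(m,w)$-cylindric Schur functions. We extend their identities to cylindric Hall--Littlewood functions, for all $m\ge2$ and $w\ge1$ and with an additional free parameter. The sum becomes a generating function for up-down tableaux with product weights. When $mw$ is even we go on to cylindric Macdonald functions, whose weights are elliptic, and express the sum through the elliptic Ruijsenaars operators of type~$B$. As an application we obtain weighted identities for cylindric standard Young tableaux.
\end{abstract}

\maketitle

\section{Introduction}

A bounded Littlewood identity evaluates a sum of Schur functions over partitions with a bounded number of rows or columns. In the classical examples the value is a symplectic or orthogonal character of rectangular shape. These identities have been extended in two directions.

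In the first direction, Schur functions are replaced by cylindric Schur functions $s_{\la[m,w]'}(\vx)$. These are indexed by the set $\Par(m,w)$ of partitions with at most $m$ parts and $\la_1-\la_m\le w$. Let $f_r=\sum_i e_i(\vx)e_{i+r}(\vx)$, $F_r=\sum_{k\in\Z}f_{r+(m+w)k}$ and $\overline F_r=\sum_{k\in\Z}(-1)^kf_{r+(m+w)k}$. The main theorem of Huh, Kim, Krattenthaler and Okada reads as follows.

\begin{thm}[\sc Affine bounded Littlewood identities \cite{HKKO}]\label{thm:HKKO}
For positive integers $h$ and $w$,
\[
\sum_{\la\in\Par(m,w)}s_{\la[m,w]'}(\vx)=
\begin{cases}
\sum_{k\ge0}e_k(\vx)\,\det_{1\le i,j\le h}(F_{j-i}-F_{i+j}),&\text{if }m=2h+1,\\[2pt]
\det_{1\le i,j\le h}(\overline F_{j-i}+\overline F_{i+j-1}),&\text{if }m=2h.
\end{cases}
\]
\end{thm}

In the second direction, Schur functions are deformed. Macdonald \cite[Ch.~III, Sec.~5, Ex.~5]{Mac} treated Hall--Littlewood polynomials. Rains and Warnaar \cite{RW} treated Macdonald polynomials, using the vanishing integrals of Rains and Vazirani \cite{RV}. There the right-hand side is a Koornwinder polynomial rather than a determinant.

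Later work includes identities with a prescribed number of odd rows or columns \cite{HKKO2,LRW}, identities for spin Hall--Littlewood functions \cite{GK}, and an RSK correspondence for cylindric tableaux \cite{Dob}. As far as we know, none of it combines the two directions. (The elliptic Littlewood identities of Rains \cite{Rai} concern a different family, the interpolation functions.) We combine them here. Our first result concerns Korff's cylindric Hall--Littlewood functions \cite{Kor}; see Theorem~\ref{thm:HL} for a version with one more parameter.

\begin{thm}[\sc Hall--Littlewood case]\label{thm:introHL}
For all $m\ge2$ and $w\ge1$,
\[
\sum_{\la\in\Par(m,w)}P_{\la[m,w]'}(\vx;t)=\sum_T\omega(T),
\]
where $T$ runs over the $(\lfloor m/2\rfloor,\lfloor w/2\rfloor)$-up-down tableaux and $\omega(T)$ is the product given in Definition~\ref{def:UD}.
\end{thm}

At $t=0$ this is Theorem~\ref{thm:HKKO}, with the determinants in their lattice path form. As $w\to\infty$ the left-hand side becomes Macdonald's sum.

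It is natural to ask for both Macdonald parameters. The Pieri coefficients then have to be periodic, so they are built from theta functions of nome $p=q^mt^w$, as in the elliptic fusion rings of van Diejen and G\"orbe \cite{vDG}. Let $c(\la)$ be the number of odd columns of $\la$.

\begin{thm}[\sc Macdonald case]\label{thm:introM}
For even $m\ge2$, all $w\ge1$ and all $s\ge0$,
\[
\sum_{\la\in\Par(m,w),\ c(\la)=s}b_\la\,P_{\la[m,w]'}(\vx;q,t)=b_{(s)}\,R_{(s)}(\vx).
\]
Here $b_\la$ is an explicit product that equals $1$ at $q=t$, and $R_{(s)}$ is an elliptic analog of a Koornwinder polynomial of near-rectangular shape.
\end{thm}

The precise statement is Theorem~\ref{thm:M}. It holds for a free nome $p$, and it has a companion in which rows and columns change roles. Thus the sum in Theorem~\ref{thm:HKKO} acquires both parameters whenever $mw$ is even. If $m$ and $w$ are both odd, we obtain only the Hall--Littlewood identity.

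The proofs do not use Theorem~\ref{thm:HKKO} or Pfaffians. We regard the left-hand side as a value of a linear form on a commutative algebra of transfer matrices, and we characterize this form by a symmetry and a vanishing property. We then find a form with the same properties in a model of half the rank.

Section~\ref{sec:def} contains the definitions and the results that we quote. The identities are stated in Section~\ref{sec:id} and proved in Sections~\ref{sec:HL} and~\ref{sec:M}. Section~\ref{sec:SYT} gives consequences for standard tableaux.

\section{Definitions and preliminaries}\label{sec:def}

Throughout, $m\ge2$, $h=\lfloor m/2\rfloor$ and $\vx=(x_1,\dots,x_n)$.

\subsection{Partitions and tableaux}
Let $\Par(m)$ be the set of partitions with at most $m$ parts, viewed as vectors in $\Z^m$. A tableau $T$ of shape $\la$ is a chain $\emptyset=\la^0\subseteq\dots\subseteq\la^n=\la$ in $\Par(m)$, and $\vx^T=\prod_ix_i^{|\la^i|-|\la^{i-1}|}$. It is \emph{row-strict} if each $\la^i/\la^{i-1}$ is a vertical strip, and \emph{semistandard} if each is a horizontal strip.

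A row-strict tableau is \emph{$(m,w)$-cylindric} if all $\la^i$ lie in $\Par(m,w)$. A semistandard tableau is $(m,w)$-cylindric if $\la^i_1-\la^{i-1}_m\le w$ for all $i$. The respective generating functions are $s_{\la[m,w]'}$ and $s_{\la[m,w]}$. By transposition \cite[Sec.~2]{HKKO},
\begin{equation}\label{eq:transp}
\sum_{\la\in\Par(m,w)}s_{\la[m,w]}(\vx)=\sum_{\la\in\Par(w,m)}s_{\la[w,m]'}(\vx).
\end{equation}

\subsection{Hall--Littlewood weights}
For $\la\in\Par(m,w)$ put $d_i(\la)=\la_i-\la_{i+1}$ for $i<m$, and $d_m(\la)=w-\la_1+\la_m$.

\begin{defn}[cf.\ \cite{Kor}]
For a vertical strip $\la/\mu$ let $\theta=\la-\mu$ and $\theta_{m+1}=\theta_1$. Its weight is the product of $1-t^{d_i(\mu)}$ over all $1\le i\le m$ with $\theta_i<\theta_{i+1}$. Let $\psi_T(t)$ be the product of the weights of the strips of $T$. Then $P_{\la[m,w]'}(\vx;t)=\sum_T\psi_T(t)\vx^T$, summed over the $(m,w)$-cylindric row-strict tableaux of shape $\la$.
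\end{defn}

\begin{defn}\label{def:UD}
Let $\UD(s)$ be the set of sequences
\[
(s)=\mu^0\subseteq\nu^1\supseteq\mu^1\subseteq\dots\subseteq\nu^n\supseteq\mu^n=\emptyset
\]
in $\Par(h)$ in which neighbors differ by vertical strips and $2\mu^i_1\le w$ for all $i$. The elements of $\UD(0)$ are the $(h,\lfloor w/2\rfloor)$-up-down tableaux of \cite{HKKO}.

Put $a=1$ if $m$ is even and $a=0$ if $m$ is odd. For a step $\mu\subseteq\nu\supseteq\tilde\mu$ let $\theta=\nu-\mu$, $\eta=\nu-\tilde\mu$, $d=w-2\mu_1$ and $e=\mu_h$. Its weight in the variable $x$ is
\[
(1+x)^{1-a}x^{|\theta|+|\eta|}\,\alpha_{\theta_1\eta_1}\,\zeta_{\theta_h\eta_h}
\prod_{i<h:\ \theta_i<\theta_{i+1}}(1-t^{\mu_i-\mu_{i+1}})\prod_{i<h:\ \eta_i>\eta_{i+1}}(1-t^{\nu_i-\nu_{i+1}}),
\]
where
\begin{align*}
\alpha_{00}&=1-t^{d+1}x,&\alpha_{11}&=1-t^d/x,&\alpha_{10}&=(1-t^d)(1-t^{d-1}),&\alpha_{01}&=1,\\
\zeta_{00}&=1+\frac{t^ex(a+tx)}{1-tx^2},&\zeta_{11}&=1-\frac{t^{e+1}(1+ax)}{1-tx^2},&\zeta_{10}&=1,&\zeta_{01}&=1-t^e.
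\end{align*}
The weight $\omega(T)$ is the product of the weights of the steps, the $i$-th step being taken in the variable $x_i$.
\end{defn}

Let $(t;t)_d=\prod_{i=1}^d(1-t^i)$, and let $H_d(y)=\sum_i\genfrac[]{0pt}{}{d}{i}_ty^i$ be the Rogers--Szeg\H o polynomial. It is palindromic of degree $d$. The $t$-Pascal rules give
\begin{gather}
H_{d+1}(y)=yH_d(y)+H_d(ty)=H_d(y)+t^dyH_d(y/t),\label{eq:H1}\\
(1+y)H_d(y)=H_{d+1}(y)+(1-t^d)yH_{d-1}(y).\label{eq:H2}
\end{gather}

\subsection{Elliptic Ruijsenaars operators}\label{sec:ell}
Let $[x]=\vartheta_1(x\,|\,\tau)$ be the odd Jacobi theta function, normalized to have its zeros on $\Z+\tau\Z$. Let $1,\tau,g,\ep$ be linearly independent over $\mathbb Q$, and write $p=e^{2\pi i\tau}$, $q=e^{2\pi ig}$, $t=e^{2\pi i\ep}$. Put
\[
[x]_k=\prod_{j=0}^{k-1}[x+j\ep],\qquad \psi(x)=\frac{[x-g][x-\ep+g]}{[x][x-\ep]},\qquad f_d(k)=\frac{[dg+\ep]_k}{[(d+1)g]_k},\qquad \gamma_s=\frac{[g]_s}{[\ep]_s}.
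\]
(From here on, $f_d$ has only this meaning.)

We use the root systems $A_{m-1}=\{e_i-e_j\}\subset\Z^m$ and $B_h=\{\pm e_i,\pm e_i\pm e_j\}\subset\Z^h$. Put $z(\la)_i=(m-i)g+\la_i\ep$ in the first case and $z(\la)_i=(h+1-i)g+\la_i\ep$ in the second. In both cases $\ip{\alpha,z(\la)}=\operatorname{ht}(\alpha)g+\ip{\alpha,\la}\ep$. For an integer vector $\ka$, let $|\ka|=\sum|\ka_i|$, let $T^\ka$ be the shift $z\mapsto z+\ep\ka$, and put
\[
X_\ka(z)=\prod_{\alpha:\ \ip{\alpha,\ka}>0}\frac{[\ip{\alpha,z}+g]_{\ip{\alpha,\ka}}}{[\ip{\alpha,z}]_{\ip{\alpha,\ka}}},\qquad v_\la=X_\la(z(\emptyset)).
\]

Let $F=\sum_\ka F_\ka(z)T^\ka$ be a difference operator such that $F_\ka(z(\la))=0$ whenever $\la$ is dominant and $\la+\ka$ is not. It acts on the space with basis $\ket\la$, $\la$ dominant, by
\[
F\ket\la=\sum_\ka F_\ka(z(\la))\frac{v_\la}{v_{\la+\ka}}\ket{\la+\ka}.
\]
This action reverses products, which is harmless for commuting operators. For dominant $\la$ and $\nu=\la+\ka$, comparing factors root by root gives
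\begin{equation}\label{eq:psi}
\psi_{\nu/\la}:=X_\ka(z(\la))\frac{v_\la}{v_\nu}=\prod_{\alpha>0}\ \prod_{0\le j<-\ip{\alpha,\ka}}\psi\big(\ip{\alpha,z(\la)}-j\ep\big).
\end{equation}

In type $A_{m-1}$ write $z_{ij}=z_i-z_j$ and put
\begin{equation}\label{eq:DG}
D_r=\sum_{\substack{\ka\in\{0,1\}^m\\|\ka|=r}}X_\ka T^\ka,\qquad
G_s=\sum_{\substack{\ka\in\Z_{\ge0}^m\\|\ka|=s}}\ \prod_{i<j}\frac{[z_{ij}+(\ka_i-\ka_j)\ep]}{[z_{ij}]}\prod_{i,j}\frac{[z_{ij}+g]_{\ka_i}}{[z_{ij}+\ep]_{\ka_i}}\,T^\ka .
\end{equation}

\begin{thm}[\sc Ruijsenaars \cite{Rui}; Noumi and Sano {\cite[Th.~1.2]{NS}}]
The operators $D_r$ commute, and for $N\ge1$
\begin{equation}\label{eq:Wr}
\sum_{r+s=N}(-1)^r[rg+s\ep]\,D_rG_s=0 .
\end{equation}
\end{thm}

We have $D_r\ket\la=\sum\psi_{\nu/\la}\ket\nu$ over vertical $r$-strips and $G_s\ket\la=\sum\varphi_{\nu/\la}\ket\nu$ over horizontal $s$-strips. Collecting the factors of \eqref{eq:DG} and of $v_\la/v_\nu$ for each pair of indices gives
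\begin{equation}\label{eq:phi}
\varphi_{\nu/\la}=\prod_{1\le i\le j\le m}\frac{f_{j-i}(\nu_i-\nu_j)}{f_{j-i}(\nu_i-\la_j)}\prod_{1\le i\le j<m}\frac{f_{j-i}(\la_i-\la_{j+1})}{f_{j-i}(\la_i-\nu_{j+1})}.
\end{equation}
In particular $G_s\ket\emptyset=\gamma_s\ket{(s)}$. With $D(x)=\sum_rD_rx^r$ and $G(x)=\sum_sG_sx^s$, we define
\[
\prod_iD(x_i)\ket\emptyset=\sum_\la P_{\la'}(\vx)\ket\la,\qquad\prod_iG(x_i)\ket\emptyset=\sum_\la Q_\la(\vx)\ket\la .
\]
These are weighted sums over row-strict and semistandard tableaux. Restricting them to $(m,w)$-cylindric tableaux and putting $\tau=mg+w\ep$ defines the \emph{cylindric Macdonald functions} $P_{\la[m,w]'}(\vx;q,t)$ and $Q_{\la[m,w]}(\vx;t,q)$.

In type $B_h$ we use the following result of Komori and Hikami \cite{KH}; see also \cite[Secs.~5, 6]{Kom} and \cite[Th.~6.5]{Cha}.

\begin{thm}[\sc Komori and Hikami]\label{thm:KH}
There are commuting difference operators $Y_1,\dots,Y_h$, invariant under signed permutations of $z$, with the following properties. The shifts in $Y_r$ are vectors $\ka\in\{0,\pm1\}^h$ with $|\ka|\in\{r,r-2,\dots\}$. For $|\ka|=r$ the coefficient of $T^\ka$ is $X_\ka$. All coefficients are holomorphic where no $[\ip{\alpha,z}+j\ep]$ vanishes, $\alpha\in B_h$, $j\in\Z$.
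\end{thm}

Here $Y_r$ is the operator attached to the coweight $(1^r)$. Its shifts, leading coefficients and poles are read off from its definition as a product of $R$-matrices. Let $\mathcal A=\C[Y_1,\dots,Y_h]$.

\begin{lem}
If $F\in\mathcal A$, $\mu\in\Par(h)$ and $\mu+\ka\notin\Par(h)$, then $F_\ka(z(\mu))=0$.
\end{lem}

\begin{proof}
Choose a simple root $\alpha$ with $\ip{\alpha,\mu+\ka}<0$, and a generic point $z^0$ with $\ip{\alpha,z^0}=\ip{\alpha,z(\mu)}$. Let $V$ be the space with basis $z^0+\ep\Z^h$, on which $F$ acts by $z\mapsto\sum_\nu F_\nu(z)\cdot(z+\ep\nu)$. Say that $z$ has level $j$ if $\ip{\alpha,z}=g+j\ep$, and let $V_+$ be spanned by the points of level $\ge0$.

The operator $Y_1$ changes the level by at most one. Its coefficients from level $0$ to level $-1$ contain the factor $[g-\ip{\alpha,z}]=0$. So $Y_1$ preserves $V_+$, and $F$ induces a map $V_+\to V/V_+$ commuting with $Y_1$.

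Suppose this map is nonzero. Its image is stable under $Y_1$ and has a lowest level. But the level-lowering part of $Y_1$ has nonzero coefficients on negative levels, so it is injective there, as one sees from an extremal term. This is a contradiction. Hence $F_\ka(z^0)=0$, and we let $z^0\to z(\mu)$.
\end{proof}

The vector $Y_{\mu'_1}Y_{\mu'_2}\cdots\ket\emptyset$ equals $\ket\mu$ plus multiples of $\ket\nu$ with $\nu\ne\mu$, $|\nu|\equiv|\mu|\pmod2$ and $\nu_1+\dots+\nu_i\le\mu_1+\dots+\mu_i$ for all $i$. Hence $\mathcal A$ has a basis $(K_\mu)_{\mu\in\Par(h)}$ defined by $K_\mu\ket\emptyset=\ket\mu$. The element $K_\mu$ has degree at most $\mu_1$ in the $Y_r$, and its shifts satisfy $|\ka|\le|\mu|$. Moreover $K_{(1^j)}$ is $Y_j$ plus a combination of $Y_{j-2},Y_{j-4},\dots$, where $Y_0=1$.

In the same way $\C[D_1,\dots,D_m]$ has a basis $(M_\la)_{\la\in\Par(m)}$ with $M_\la\ket\emptyset=\ket\la$, and $M_\la$ has degree at most $\la_1$ in the $D_r$.

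\section{Affine bounded Littlewood identities}\label{sec:id}

\begin{thm}[\sc Hall--Littlewood case]\label{thm:HL}
For $m\ge2$ and $w\ge1$,
\[
\sum_{\la\in\Par(m,w)}P_{\la[m,w]'}(\vx;t)\prod_{i=1}^mH_{d_i(\la)}(y)
=\sum_{s=0}^{\lfloor w/2\rfloor}\frac{(t;t)_w\,y^sH_{w-2s}(y)}{(t;t)_s\,(t;t)_{w-2s}}\sum_{T\in\UD(s)}\omega(T).
\]
\end{thm}

\begin{rems}
(1) Theorem~\ref{thm:introHL} is the case $y=0$. Now put $t=0$ as well. A step then has weight $x^{|\theta|+|\eta|}$ times the following factors: $1+x$ if $m$ is odd; $1+x$ if $m$ is even and $\nu_h=0$; and $1-1/x$ if $w$ is even and $\nu_1=w/2+1$. These are the weights of the marked up-down tableaux in \cite[Sec.~7]{HKKO}, where nonintersecting paths turn their generating functions into the determinants of Theorem~\ref{thm:HKKO}.

(2) Rogers--Szeg\H o weights entered Littlewood identities in \cite{War}, and bounded ones in \cite{RW}. For even $w$, the choice $y=-1$ keeps only those $\la$ whose $m$ parts have the same parity.
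\end{rems}

Now let $m=2h$, so that $c(\la)=\sum_{i=1}^h(\la_{2i-1}-\la_{2i})$. Define
\[
b_\la=\prod_{\substack{1\le i<j\le m\\ j-i\text{ odd}}}\frac1{f_{j-i}(\la_i-\la_j)}\prod_{\substack{1\le i<j\le m\\ j-i\text{ even}}}f_{j-i-1}(\la_i-\la_j),\qquad\text{so that}\quad b_{(s)}=\frac{[mg]_s}{[(m-1)g+\ep]_s}.
\]
With $\sigma_k=\prod_{i=1}^k[\ep+(2i-1)g]/[2ig]$, put
\begin{equation}\label{eq:cD}
\cD(x)=\sum_{r=0}^m\cD_rx^r=\sum_{j=0}^hK_{(1^j)}\sum_{k=0}^{h-j}\frac{\sigma_k\,\sigma_{h-j-k}}{\sigma_{h-j}}\,x^{j+2k},\qquad
\mathcal G(x)=\sum_{s\ge0}\gamma_sK_{(s)}x^s .
\end{equation}
Finally, define $R_\mu$ and $\widetilde R_\mu$ by $\prod_i\cD(x_i)=\sum_\mu R_\mu(\vx)K_\mu$ and $\prod_i\mathcal G(x_i)=\sum_\mu\widetilde R_\mu(\vx)K_\mu$.

\begin{thm}[\sc Macdonald case]\label{thm:M}
For $m=2h$ and $s\ge0$,
\begin{equation}\label{eq:M}
\sum_{\substack{\la\in\Par(m)\\c(\la)=s}}b_\la P_{\la'}(\vx)=b_{(s)}R_{(s)}(\vx),\qquad
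\sum_{\substack{\la\in\Par(m)\\c(\la)=s}}b_\la Q_\la(\vx)=b_{(s)}\widetilde R_{(s)}(\vx).
\end{equation}
Let $g$ and $\ep$ have positive imaginary parts, and let $\tau\to mg+w\ep$. Then both sides converge coefficientwise. The left-hand sides become the sums of $b_\la P_{\la[m,w]'}(\vx;q,t)$ and of $b_\la Q_{\la[m,w]}(\vx;t,q)$ over $\la\in\Par(m,w)$ with $c(\la)=s$.
\end{thm}

\begin{rems}\label{rem:M}
(1) Let $g\to\ep$, keeping $\tau=mg+w\ep$. For cylindric tableaux, all brackets in $\psi_{\nu/\la}$, $\varphi_{\nu/\la}$ and $b_\la$ tend to values $[j\ep]$ with $0<j<m+w$. These are nonzero and cancel, so all weights tend to $1$. Summing over $s$ and using \eqref{eq:transp}, we obtain the left-hand side of Theorem~\ref{thm:HKKO} for the pairs $(m,w)$ and $(w,m)$.

(2) As $p\to0$, $P_{\la'}(\vx)$ becomes the Macdonald polynomial $P_{\la'}(\vx;q,t)$. The definition of $R_\mu$ is modeled on Mimachi's dual Cauchy identity for Koornwinder polynomials \cite{Mim}. The trigonometric counterparts of \eqref{eq:M} are found in \cite{RV,RW,LRW}.
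\end{rems}

\section{Proof of Theorem~\ref{thm:HL}}\label{sec:HL}

\subsection{A uniqueness result}
Let $\F=\mathbb Q(t)$. In this section $D_1,\dots,D_m$ are indeterminates, $D_0=1$, $D(x)=\sum_rD_rx^r$ and $\mathcal P=\F[D_1,\dots,D_m]$. Let $u$ be a further indeterminate. Baxter's equation
\begin{equation}\label{eq:TQ}
D(x)Q(-x)=Q(-tx)+ux^mQ(-x/t),\qquad Q(0)=1,
\end{equation}
determines a series $Q(y)$ with coefficients in $\mathcal P[u]$. Define $J_s\in\mathcal P[u]$ by
\[
Q(y)=\sum_{s\ge0}J_s\,y^sH^{(s)}(y),\qquad H^{(s)}(y)=\sum_{i\ge0}y^i\prod_{l=0}^{i-1}\frac{1-ut^{-2s-l}}{1-t^{l+1}} .
\]
If $u=t^w$ and $2s\le w$, then $H^{(s)}=H_{w-2s}$.

\begin{prop}\label{prop:uniq}
There is at most one $\F[u]$-linear map $\cL:\mathcal P[u]\to\F[u]$ with $\cL(1)=1$ such that
\begin{enumerate}
\item[(i)] $\cL(fD_r)=\cL(fD_{m-r})$ for all $f\in\mathcal P$ and $0\le r\le m$;
\item[(ii)] $\cL(J_sf)=0$ for all $f\in\mathcal P$ of degree less than $s$.
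\end{enumerate}
\end{prop}

\begin{proof}
Suppose there are two. Divide their difference by the largest power of $u$ that divides all its values, and put $u=0$. This gives a nonzero form $\ell$ on $\mathcal P$ with $\ell(1)=0$ that satisfies (i) and (ii) at $u=0$.

Identify $D_r$ with $e_r(z_1,\dots,z_m)$, and let $E(y)=\sum_iy^i/(t;t)_i$. At $u=0$ we have $Q(y)=\prod_iE(yz_i)$ and $\sum_sJ_sy^s=Q(y)/E(y)$. Let $W_\la$ be the Macdonald polynomial $P_\la(z;t,0)$. It has degree at most $\la_1$ in the $D_r$. By (i), $\ell(W_\la)$ depends only on $d=(d_1,\dots,d_{m-1})$, where $d_i=\la_i-\la_{i+1}$, and we write it as $\ell(d)$. The Pieri rule \cite[Ch.~VI, (6.24)]{Mac} reads
\[
Q(y)W_\mu=\sum_{\ka\in\Z_{\ge0}^m}\frac{y^{|\ka|}}{(t;t)_{\ka_1}}\prod_{i=1}^{m-1}\genfrac[]{0pt}{}{\mu_i-\mu_{i+1}}{\ka_{i+1}}_tW_{\mu+\ka}.
\]

We first show that $\ell(d)$ does not depend on $d_1$. Define a form $\ell'$ by $\ell'(W_\la)=\ell(0,d_2,\dots,d_{m-1})$. Summing over $\ka_1$ shows that $\ell'(Q(y)W_\mu)$ is $E(y)$ times a polynomial of degree at most $\mu_1$. So both $\ell$ and $\ell'$ kill $J_sW_\mu$ for $s>\mu_1$.

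The two forms agree on $W_\la$ when $\la_1=\la_2$. Let $\la_1>\la_2$ and $\la_m=0$, and take $s=\la_1$ and $\mu=(\la_2,\dots,\la_m,0)$. Then $J_sW_\mu$ is a nonzero multiple of $W_\la$ plus multiples of $W_\nu$ with $\nu_m=0$, where either $|\nu|<|\la|$, or $|\nu|=|\la|$ and $\nu_1>\la_1$. By induction $\ell=\ell'$.

Let $\delta_1,\dots,\delta_{m-1}$ be the unit vectors and $\delta_0=\delta_m=0$. By the Pieri rule for $e_r$, the relation $\ell(D_1W_\la)=\ell(D_{m-1}W_\la)$ is
\[
\ell(d+\delta_1)-\ell(d+\delta_{m-1})+\sum_{i=1}^{m-1}(1-t^{d_i})\big(\ell(d-\delta_i+\delta_{i+1})-\ell(d-\delta_i+\delta_{i-1})\big)=0 .
\]
Suppose $\ell$ is independent of $d_1,\dots,d_j$, where $1\le j\le m-2$. The only term that can depend on $d_j$ is $(1-t^{d_j})(\ell(d+\delta_{j+1})-\ell(d))$. Comparing $d_j=0$ with $d_j=1$ shows that $\ell$ is independent of $d_{j+1}$. Thus $\ell(d)$ is constant, equal to $\ell(1)=0$, a contradiction.
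\end{proof}

\begin{lem}\label{lem:vec}
Let $\mathcal P$ act on a vector space, and put $u=t^w$. Let $\xi(y)$ be a vector-valued polynomial with $y^w\xi(1/y)=\xi(y)$ and
\begin{equation}\label{eq:TQv}
D(x)\xi(-x)=\xi(-tx)+t^wx^m\xi(-x/t).
\end{equation}
Then $\xi(y)=Q(y)\xi(0)$ and $D_r\xi(0)=D_{m-r}\xi(0)$.
\end{lem}

\begin{proof}
Equation \eqref{eq:TQv} determines $\xi$ from $\xi(0)$, which gives the first claim. Replacing $x$ by $1/x$ shows that \eqref{eq:TQv} also holds with $x^mD(1/x)$ in place of $D(x)$. So $(D(x)-x^mD(1/x))Q(-x)\xi(0)=0$, and $Q(-x)$ is invertible.
\end{proof}

\subsection{The periodic model}
On the space with basis $\ket d$, $d\ge0$, put $\beta\ket d=(1-t^d)\ket{d-1}$ and $\beta^*\ket d=\ket{d+1}$. Let
\[
L(x)=\begin{pmatrix}1&\beta\\x\beta^*&x\end{pmatrix},\qquad
\check R(x,y)=1+\frac{y-x}{y-tx}\big(\ket{10}-\ket{01}\big)\big(\bra{01}-t\bra{10}\big).
\]
Matrix indices run over $\{0,1\}$, and in tensor products operator entries are multiplied from left to right. From $\beta\beta^*-t\beta^*\beta=1-t$ one gets the standard relations
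\begin{equation}\label{eq:RLL}
\check R(x,y)\big(L(x)\otimes L(y)\big)=\big(L(y)\otimes L(x)\big)\check R(x,y),\qquad\check R(x,y)\check R(y,x)=1 .
\end{equation}
Hence the transfer matrices $\operatorname{tr}L_1(x)\cdots L_m(x)$ on $m$ sites commute (cf.\ \cite{Kor}), and we let $D(x)$ act by them.

Let $\ket\la$ be the state $\ket{d_1(\la),\dots,d_m(\la)}$. The term of the trace with indices $\theta_1,\dots,\theta_m$ adds the vertical strip $\theta$, with its weight. Therefore
\[
\prod_iD(x_i)\ket\emptyset=\sum_{\la\in\Par(m,w)}P_{\la[m,w]'}(\vx;t)\ket\la .
\]

\begin{lem}\label{lem:A}
The covector $\xi(y):\ket\la\mapsto\prod_iH_{d_i(\la)}(y)$ satisfies the hypotheses of Lemma~\ref{lem:vec} in the dual space.
\end{lem}

\begin{proof}
Put $y=-x$. The value of $\xi(y)$ on $D(x)\ket\la$ is the trace of the product of the matrices
\[
\begin{pmatrix}H_d(y)&(1-t^d)H_{d-1}(y)\\xH_{d+1}(y)&xH_d(y)\end{pmatrix},\qquad d=d_1(\la),\dots,d_m(\la).
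\]
By \eqref{eq:H1} and \eqref{eq:H2} they have the common eigenvector $(1,x)^{\mathsf T}$, with eigenvalue $H_d(ty)$. The other eigenvalue is $(1-y)H_d(y)-H_d(ty)=xt^dH_d(y/t)$. Since $\sum_id_i(\la)=w$, both hypotheses follow.
\end{proof}

Let $\cL_w(f)$ be the sum of the coordinates of $f\ket\emptyset$. With $u=t^w$, Lemmas~\ref{lem:vec} and~\ref{lem:A} give (i).

For (ii), let $l=\la_1-\la_m<s\le w/2$. The value of $\xi(y)$ on $\ket\la$ is $H_{w-l}(y)$ times a palindromic polynomial of degree $l$. The latter is a combination of the $y^i(1+y)^{l-2i}$. By \eqref{eq:H2} the value therefore lies in the span of the $y^jH_{w-2j}(y)$ with $j\le l$. So $\xi(0)$ kills $J_s\ket\la$. Each $D_r$ increases $\la_1-\la_m$ by at most one, and (ii) follows for $s\le w/2$.

\subsection{The open model}
We now use sites $0,1,\dots,h$. For $\mu\in\Par(h)$ with $2\mu_1\le w$, let $\ket\mu$ be the state with $d_0=w-2\mu_1$ and $d_i=\mu_i-\mu_{i+1}$. Let $z$ be the operator $t^{d_0}$, and write $\bar x=1/x$. Put
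\begin{gather*}
\mathbf l(x)=(1-txz)\bra{10}+(1-z/x)\bra{01}+\beta_0^2\bra{11}+\beta_0^{*2}\bra{00},\\
\mathbf r(x)=(1+ax)\ket{10}-x(a+tx)\ket{01},\\
\widetilde D(x)=\frac{(1+x)^{1-a}x^h}{1-tx^2}\ \mathbf l(x)\prod_{i=1}^h\big(L_i(\bar x)\otimes L_i(x)\big)\,\mathbf r(x).
\end{gather*}
This is a double-row transfer matrix in the sense of Sklyanin \cite{Skl}. Related open $q$-boson chains appear in \cite{vDE,WZ}.

Write the auxiliary index to the left of site $i$ as $(1-\eta_i,\theta_i)$. Then the factors $L_i(x)$ add the vertical strip $\theta$, and the factors $xL_i(\bar x)$ remove the vertical strip $\eta$. Summing over the index to the right of site $h$ produces $\zeta_{\theta_h\eta_h}$. So the matrix entries of $\widetilde D(x)$ are the step weights of Definition~\ref{def:UD}, summed over $\nu$.

\begin{lem}
The operators $\widetilde D(x)$ commute.
\end{lem}

\begin{proof}
Let $\Gamma=\check R_{12}(\bar x,\bar y)\check R_{23}(x,\bar y)$ and $\Gamma'=\check R_{34}(y,x)\check R_{23}(y,\bar x)$. By \eqref{eq:RLL} they conjugate the fourfold tensor products of $L$ with arguments $(\bar x,x,\bar y,y)$ and $(\bar y,y,\bar x,x)$, respectively, into the one with arguments $(\bar y,\bar x,x,y)$. It therefore suffices to prove
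\[
\Gamma\,\mathbf r(x)\otimes\mathbf r(y)=\Gamma'\,\mathbf r(y)\otimes\mathbf r(x),\qquad \big(\mathbf l(x)\otimes\mathbf l(y)\big)\Gamma^{-1}=\big(\mathbf l(y)\otimes\mathbf l(x)\big)\Gamma'^{-1}.
\]
With $Y(x,y)=\check R_{23}(x,\bar y)\,\mathbf r(x)\otimes\mathbf r(y)$ and $Z(x,y)=(\mathbf l(x)\otimes\mathbf l(y))\check R_{23}(\bar x,y)$, these equations read
\begin{equation}\label{eq:RE}
\check R_{12}(y,x)Y(x,y)=\check R_{34}(y,x)Y(y,x),\qquad Z(x,y)\check R_{12}(x,y)=Z(y,x)\check R_{34}(x,y).
\end{equation}

We have $Y_{1001}(x,y)=Y_{0110}(y,x)=-y(1+ax)(a+ty)$, and all other components of $Y$ are symmetric in $x,y$. So only the components $1001$ and $0110$ of the first equation need checking. Each amounts to
\[
(1-t)(xY_{1001}-yY_{0110})=(x-y)(tY_{1010}-Y_{0101}),
\]
and both sides equal $(1-t)(x-y)xy(t-a^2)$.

For $Z$ we use $\beta_0z=tz\beta_0$, $\beta_0^2\beta_0^{*2}=(1-tz)(1-t^2z)$ and $\beta_0^{*2}\beta_0^2=(1-z)(1-z/t)$. This gives
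\begin{align*}
(Z_{1110},Z_{1101},Z_{1011},Z_{0111})&=(1-t^3yz,\ 1-t^2xz,\ 1-tz/y,\ 1-z/x)\,\beta_0^2,\\
(Z_{0001},Z_{0010},Z_{0100},Z_{1000})&=(1-z/(t^2y),\ 1-z/(tx),\ 1-yz,\ 1-txz)\,\beta_0^{*2},
\end{align*}
and these eight components of \eqref{eq:RE} follow by substitution. Further, $Z_{1001}(x,y)=Z_{0110}(y,x)=(1-txz)(1-z/y)$, and the remaining six components are symmetric. So what is left of \eqref{eq:RE} is
\[
(1-t)(yZ_{1001}-xZ_{0110})=(y-x)(Z_{1010}-tZ_{0101}).
\]
Both sides equal $(1-t)(y-x)(1-tz^2)$.
\end{proof}

Let $U_{\theta\eta}$ be the component $(1-\eta,\theta)$ of the part of $\widetilde D(x)$ that consists of $\mathbf r$ and the sites $i,\dots,h$, with scalar factor $(1+x)^{1-a}x^{h-i+1}/(1-tx^2)$. Put $S=U_{00}+U_{11}$, $W=tx^2U_{00}+U_{11}$, $B=U_{10}$ and $C=U_{01}$. If primes refer to the sites $i+1,\dots,h$, then
\begin{equation}\label{eq:rec}
\begin{aligned}
S&=(1+x^2)(S'+\beta_iB'+\beta_i^*C')-t^{d_i}W',&B&=x(\beta_i^*S'+B'+\beta_i^{*2}C'),\\
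W&=x^2\big((1+t-t^{d_i+1})S'+(1+t)(\beta_iB'+\beta_i^*C')\big),&C&=x(\beta_iS'+\beta_i^2B'+C').
\end{aligned}
\end{equation}
The initial values, for $i=h+1$, are $(S,W,B,C)=((1+x)^{1-a},-ax,0,0)$. For $i=1$ we have
\begin{equation}\label{eq:Dt}
\widetilde D(x)=S+\beta_0^2B+\beta_0^{*2}C-t^{d_0}W/x .
\end{equation}
Thus $\widetilde D(x)$ is a polynomial of degree at most $m$ with constant term $1$, and $\mathcal P$ acts by $D(x)\mapsto\widetilde D(x)$.

\begin{lem}\label{lem:B}
Let $c_s=(t;t)_w/((t;t)_s(t;t)_{w-2s})$. Then $\xi(y)=\sum_{2s\le w}c_sy^sH_{w-2s}(y)\ket{(s)}$ satisfies the hypotheses of Lemma~\ref{lem:vec}.
\end{lem}

\begin{proof}
Palindromicity is clear. Take $i=1$ in \eqref{eq:rec}. By induction on $h$, on the empty state of the sites $2,\dots,h$ the operators $C'$, $S'$ and $W'$ act as the scalars
\[
0,\qquad S_0=\frac{1-x^{m-1}}{1-x},\qquad W_0=\frac{x^2-x^{m-1}}{1-x}.
\]
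Let $\ket{s,*}$ be the image under $B'$ of the state with $d_0=w-2s-2$, $d_1=s$ and all other sites empty. With $d=w-2s$, equations \eqref{eq:rec} and \eqref{eq:Dt} give
\begin{align*}
\widetilde D(x)\ket{(s)}={}&\big((1+x^2-t^dx(1+t-t^{s+1}))S_0-t^sW_0\big)\ket{(s)}+(1-t^s)\big(1+x^2-(1+t)t^dx\big)\ket{s-1,*}\\
&+x(1-t^d)(1-t^{d-1})\big(S_0\ket{(s+1)}+\ket{s,*}\big)\\
&+x(1-t^s)\big(S_0\ket{(s-1)}+(1-t^{s-1})\ket{s-2,*}\big).
\end{align*}
Put $y=-x$ and $H_d=H_d(y)$. Applying \eqref{eq:H2} twice, we see that
\[
\Delta:=(1+y^2+(1+t)t^dy)H_d-H_{d+2}-(1-t^d)(1-t^{d-1})y^2H_{d-2}=0 .
\]
In $\widetilde D(x)\xi(y)$ the coefficient of $\ket{s-1,*}$ is $c_sy^s(1-t^s)\Delta=0$. The coefficient of $\ket{(s)}$ is $c_sy^sS_0\Delta$ plus $c_s(ty)^s$ times
\begin{align*}
S_0(H_{d+2}-t^{d+1}yH_d)-W_0H_d&=S_0\big((1+y)H_{d+1}-yH_d\big)-W_0H_d\\
&=(H_{d+1}-yH_d)-x^{m-1}(H_{d+1}-H_d).
\end{align*}
By \eqref{eq:H1} the last expression equals $H_d(ty)+t^dx^mH_d(y/t)$. This is \eqref{eq:TQv}.
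\end{proof}

Let $\widetilde\cL_w(f)$ be the coefficient of $\ket\emptyset$ in $f\ket\emptyset$ for this action. By Lemmas~\ref{lem:vec} and~\ref{lem:B}, it satisfies (i), and $J_s\ket\emptyset=c_s\ket{(s)}$ for $2s\le w$. Each $D_r$ changes $\mu_1$ by at most one, so (ii) holds for $s\le w/2$.

\begin{proof}[Proof of Theorem~\ref{thm:HL}]
In both models the weights depend on $w$ only through $u=t^w$, and they do so polynomially. A step that violates the bound $\la_1-\la_m\le w$ or $2\mu_1\le w$ has weight zero. Hence there are maps $\cL,\widetilde\cL:\mathcal P[u]\to\F[u]$ that specialize to $\cL_w$ and $\widetilde\cL_w$ at $u=t^w$, for every $w\ge1$.

Each instance of (i) and (ii) holds for all large $w$, and hence identically in $u$. By Proposition~\ref{prop:uniq}, $\cL=\widetilde\cL$. Apply $\cL_w=\widetilde\cL_w$ to $Q(y)\prod_iD(x_i)$. By Lemmas~\ref{lem:A} and~\ref{lem:B}, the two values are the two sides of the theorem.
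\end{proof}

\section{Proof of Theorem~\ref{thm:M}}\label{sec:M}

We return to the notation of Subsection~\ref{sec:ell}, with $m=2h$.

\subsection{Characterization of the left-hand side}

\begin{prop}\label{prop:char}
Let $\ell$ be a linear form on $\C[D_1,\dots,D_m]$ with $\ell(1)=1$. Suppose that $\ell(fD_r)=\ell(fD_{m-r})$ for all $f$ and $0\le r\le m$, and that $\ell(G_sf)=0$ whenever $f$ has degree less than $s$ in the $D_r$. Then $\ell(G_sM_\la)$ equals $b_\la$ if $c(\la)=s$, and $0$ otherwise.
\end{prop}

\begin{proof}
Invert $D_m$, extend $\ell$ by $\ell(fD_m^{-1})=\ell(f)$, and define $M_\la$ for all dominant $\la\in\Z^m$ by $M_{\la+(1^m)}=D_mM_\la$. Let $*$ be the involution $D_r\mapsto D_{m-r}D_m^{-1}$, and let $\la^*=(-\la_m,\dots,-\la_1)$. The coefficients \eqref{eq:psi} are invariant under $\la\mapsto\la^*$, so $M_\la^*=M_{\la^*}$. By hypothesis $\ell(f^*f')=\ell(ff')$.

Let $\la_1>\la_2$ and $\la_m=0$, and put $\mu=(\la_2,\dots,\la_m,0)$. The form $\ell$ kills $G_{\la_1}M_\mu$. This element is a nonzero multiple of $M_\la$ plus multiples of $M_\nu$ with $|\nu|=|\la|$, $\nu_m=0$ and $\nu_1>\la_1>\nu_2$. Downward induction on $\la_1$ gives $\ell(M_\la)=0$. Applying $*$, we conclude that
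\begin{equation}\label{eq:two}
\ell(M_\nu)=0\ \text{ if }\nu_{m-1}>\nu_m,\qquad\text{and}\qquad\ell(G_sM_\la)=\ell(G_s^*M_\la)\ \text{ for all }s,\la .
\end{equation}

These two properties and $\ell(1)=1$ determine $\ell$ on $\C[D_1,\dots,D_m]$. Indeed, let $\la$ be a partition and $s\ge1$. Then $G_s^*M_\la$ is a combination of $M_\nu$ with $\la_1\ge\nu_1\ge\dots\ge\la_m\ge\nu_m$, and $\ell$ kills those with $\nu_m<0$. So $\ell(G_sM_\la)$ is expressed by the values of $\ell$ on partitions of size $|\la|-s$. By \eqref{eq:Wr}, the products $G_sM_\la$ with $s\ge1$ and $s+|\la|=N$ span the same space as the $M_\nu$ with $|\nu|=N$. Induction on $N$ proves the claim.

Define $\ell_0(M_\la)=b_\la$ if $c(\la)=0$, and $\ell_0(M_\la)=0$ otherwise. There is exactly one horizontal strip $\nu/\la$ with $c(\nu)=0$. It is given by $\nu_{2i-1}=\nu_{2i}=\la_{2i-1}$, and its size is $c(\la)$. We claim that $\varphi_{\nu/\la}b_\nu=b_\la$. Write
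\[
b_\la=\prod_{i<j,\ j-i\text{ odd}}\frac{f_{j-i}(\la_i-\la_{j+1})}{f_{j-i}(\la_i-\la_j)},
\]
omitting the numerator when $j=m$. In \eqref{eq:phi} the first quotient is $1$ for odd $j$, and the second is $1$ for even $j$. The remaining factors compare as follows.
\begin{itemize}
\item For even $i,j$, the factors of $\varphi_{\nu/\la}$ indexed by $(i,j)$ and $(i-1,j-1)$ cancel.
\item For $i$ odd and $j$ even, the $(i,j)$-factors of $\varphi_{\nu/\la}$ and $b_\nu$ multiply to that of $b_\la$.
\item For $i$ even and $j$ odd, the $(i,j)$-factor of $b_\nu$ is $1$, and that of $\varphi_{\nu/\la}$ equals that of $b_\la$.
\end{itemize}
Thus $\ell_0(G_sM_\la)$ is $b_\la$ if $c(\la)=s$, and $0$ otherwise. Since $b_{\la^*}=b_\la$ and $c(\la^*)=c(\la)$, the form $\ell_0$ satisfies \eqref{eq:two}. Hence $\ell=\ell_0$.
\end{proof}

\subsection{A Wronski relation in type $B$}
For $s\ge1$ put
\[
\Psi(s,k)=\prod_{i=1}^k\psi(s\ep+ig)=\frac{[s\ep][(s-1)\ep+(k+1)g]}{[s\ep+kg][(s-1)\ep+g]}.
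\]

\begin{lem}\label{lem:hook}
For $s\ge1$ and $0\le j\le h$,
\[
K_{(1^j)}K_{(s)}=K_{(s+1,1^{j-1})}+\Psi(s,j)K_{(s,1^j)}+\Psi(s,m-j)\Psi(s-1,j-1)K_{(s-1,1^{j-1})}+\Theta K_{(s,1^{j-2})},
\]
where terms not indexed by an element of $\Par(h)$ are omitted, $\Psi(0,0)=1$, and
\[
\Theta=\frac{[s\ep]\,[s\ep+(m-j+2)g]\,[(m-2j+2)g]\,[2\ep+(m-2j+2)g]}{[(s-1)\ep+g]\,[(s+1)\ep+(m-j+1)g]\,[\ep+(m-2j+1)g]\,[\ep+(m-2j+3)g]} .
\]
\end{lem}

\begin{proof}
We first find the coefficients of $K_{(s)}$ for shifts with $|\ka|=s$. Let $\ka\ge0$, and let $X^+_\ka$ be the part of $X_\ka$ that comes from the roots $e_i$ and $e_i+e_j$. It satisfies $X^+_{\ka+\ka'}(z)=X^+_\ka(z)X^+_{\ka'}(z+\ep\ka)$ for $\ka,\ka'\ge0$. So if $|\ka|=r_1+r_2+\cdots$, the coefficient of $T^\ka$ in $Y_{r_1}Y_{r_2}\cdots$ is $X^+_\ka$ times its coefficient in the product $D_{r_1}D_{r_2}\cdots$ of type $A_{h-1}$.

For $\ka\ge0$ the coefficients \eqref{eq:psi} of types $B_h$ and $A_{h-1}$ agree. Hence the coefficient of $T^\ka$ in $K_{(s)}$ is $X^+_\ka/\gamma_s$ times its coefficient in the operator $G_s$ in $h$ variables. The other $\ka$ with $|\ka|=s$ are obtained by sign changes.

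Now expand $K_{(1^j)}\ket{(s)}=K_{(s)}\ket{(1^j)}$. On the left, the shifts that contribute have the form $(\ka_1,1^l,0,\dots,0)$ with $|\ka_1|+l\in\{j,j-2,\dots\}$. Those with $|\ka_1|+l=j$ give the first three terms, by \eqref{eq:psi}. Each of the others must correspond to a shift of size at most $s$ on the right. This leaves $(s-2)e_1-e_{j-1}-e_j$, for $s\ge2$ and $j\ge3$, and $\ka=(s-1)e_1-e_j$, for $j\ge2$. Both have size $s$.

The coefficient of the first contains the factor $[z_j-z_{j-1}+g]$, which vanishes at $z((1^j))$. For the second let $s\ge2$, and put $\hat z=z_1+z_j=(m-j+1)g+2\ep$. By \eqref{eq:DG} its coefficient is
\[
X_\ka\cdot\frac{[s\ep][g]}{[(s-1)\ep+g][\ep]}\cdot\frac{[\hat z+g+(s-2)\ep][\hat z-g]}{[\hat z+(s-1)\ep][\hat z-\ep]} .
\]
By \eqref{eq:psi}, the factor $X_\ka$ contributes $\Psi(1,m-2j+1)\Psi(2,m-j)/\Psi(2,m-2j+2)$, and the product is $\Theta$. For $s=1$, formula \eqref{eq:psi} gives $\Psi(1,m-2j+1)\Psi(2,m-j+1)/\Psi(2,m-2j+2)$, which is again $\Theta$.
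\end{proof}

In the trigonometric case the next statement corresponds to a known formula for one-row polynomials of type $C$; see \cite{HNS}.

\begin{prop}\label{prop:Wr}
The homomorphism $\pi:\C[D_1,\dots,D_m]\to\mathcal A$, $D_r\mapsto\cD_r$, sends $G_s$ to $\gamma_sK_{(s)}$.
\end{prop}

\begin{proof}
Since \eqref{eq:Wr} determines the $G_s$, it suffices to show that, for $N\ge1$,
\begin{equation}\label{eq:WrB}
\sum_{r+s=N}(-1)^r[rg+s\ep]\,\gamma_s\,\cD_rK_{(s)}=0 .
\end{equation}
Put $\delta=\ep-g$ and $\rho_k=[2kg]/[2kg+\delta]$. Then $\rho_0=0$, and $\rho_k=\sigma_{k-1}/\sigma_k$ for $k\ge1$. We expand \eqref{eq:WrB} by \eqref{eq:cD} and Lemma~\ref{lem:hook}.

The element $K_\emptyset$ occurs only if $N=2k\le m$. Since $\gamma_1\Psi(1,m-1)=\rho_h$, its coefficient is a multiple of $[2kg]-[2kg+\delta]\rho_k=0$.

The element $K_{(s,1^l)}$, with $s\ge1$ and $0\le l<h$, occurs only if $N-s=l+2k$ with $k\ge0$ and $k':=h-l-k\ge0$. It arises from the four products
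\[
K_{(1^l)}K_{(s)},\qquad K_{(1^{l+1})}K_{(s-1)},\qquad K_{(1^{l+1})}K_{(s+1)},\qquad K_{(1^{l+2})}K_{(s)} .
\]
Their coefficients from \eqref{eq:cD} are in the proportion
\[
1:\frac{\rho_{k'}}{\rho_{k+k'}}:\frac{\rho_k}{\rho_{k+k'}}:\frac{\rho_k\rho_{k'}}{\rho_{k+k'}\rho_{k+k'-1}},
\]
where the last entry is $0$ if $kk'=0$. Put $X=s\ep+lg$, $A=2kg$ and $B=2k'g$. After removing the common factor $(-1)^l\gamma_{s-1}\sigma_k\sigma_{k'}/\sigma_{k+k'}$, the coefficient of $K_{(s,1^l)}$ is
\begin{multline*}
\frac{[X+A][X-\delta]}{[X]}-\frac{[X+A-\delta][B][A+B+\delta]}{[B+\delta][A+B]}
-\frac{[X+A+\delta][X-\delta][X+A+B][A][A+B+\delta]}{[X][X+A+B+\delta][A+\delta][A+B]}\\
+\frac{[X+A][X+A+B][A][B][A+B+2\delta]}{[X+A+B+\delta][A+\delta][B+\delta][A+B]} .
\end{multline*}
We show that this vanishes for generic $A,B,\delta$ and all $X$. The residues of the first and third terms at $X=0$ cancel. So do the residues of the third and fourth terms at $X=-A-B-\delta$. After division by $[X+A-\delta]$ we thus have an elliptic function of $X$ with at most one simple pole per period parallelogram, that is, a constant. At $X=\delta$ the first and third terms vanish and the other two cancel, so the constant is $0$.
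\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M}]
Let $\ell(f)$ be the coefficient of $K_\emptyset$ in $\pi(f)$. We have $\cD_r=\cD_{m-r}$ by \eqref{eq:cD}. By Proposition~\ref{prop:Wr}, $\ell(G_sf)$ is $\gamma_s$ times the coefficient of $\ket\emptyset$ in $\pi(f)\ket{(s)}$. Each $\cD_r$ changes $\mu_1$ by at most one, so this vanishes if $f$ has degree less than $s$.

Hence Proposition~\ref{prop:char} applies. It shows that the first sum in \eqref{eq:M} equals $\ell(G_s\prod_iD(x_i))$, which is the coefficient of $K_\emptyset$ in $\gamma_s\sum_\mu R_\mu(\vx)K_{(s)}K_\mu$.

If $K_\emptyset$ occurs in $K_{(s)}K_\mu$, then $|\mu|\le s$, as we see from $K_{(s)}\ket\mu$. Also $\mu_1\ge s$, as we see from $K_\mu\ket{(s)}$. So $\mu=(s)$. The coefficient of $T^{-se_1}$ in $K_{(s)}$ is $X_{-se_1}$, so the coefficient of $K_\emptyset$ in $K_{(s)}^2$ is $\prod_{i=1}^s\Psi(i,m-1)=b_{(s)}/\gamma_s$. This proves the first identity. The second follows in the same way from $\pi(G(x))=\mathcal G(x)$.

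Finally let $\tau\to mg+w\ep$. The contribution of a tableau of shape $\la$ is $b_\la/v_\la$ times a product of coefficients of the operators \eqref{eq:DG}. Here, with $k=\la_i-\la_j$,
\[
\frac{b_\la}{v_\la}=\prod_{j-i\text{ odd}}\frac{[(j-i)g]_k}{[(j-i)g+\ep]_k}\prod_{j-i\text{ even}}\frac{[(j-i-1)g+\ep]_k}{[(j-i+1)g]_k} .
\]
All denominators in the contribution have the form $[ig+j\ep]$ with $|i|<m$ and $(i,j)\ne(0,0)$, so they stay nonzero. The first step that violates the cylindric condition contributes the factor $[mg+w\ep]$, which tends to $0$.
\end{proof}

\section{Cylindric standard Young tableaux}\label{sec:SYT}

A cylindric row-strict tableau is \emph{standard} if each step adds one cell. Take the coefficient of $x_1\cdots x_n$ in Theorem~\ref{thm:introHL}. The linear term of $\widetilde D(x)$ can be read off from \eqref{eq:rec} and \eqref{eq:Dt}, which gives the following.

\begin{cor}
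The sum of $\psi_T(t)$ over all $(m,w)$-cylindric standard tableaux of size $n$ equals the total weight of the $n$-step walks from $\emptyset$ to $\emptyset$ in $\{\mu\in\Par(h):2\mu_1\le w\}$. With $d_0=w-2\mu_1$ and $d_i=\mu_i-\mu_{i+1}$, the steps from $\mu$ and their weights are:
\begin{itemize}
\item adding a cell to row $1$, with weight $(1-t^{d_0})(1-t^{d_0-1})$;
\item adding a cell to row $i+1$ or removing one from row $i$, where $i\ge1$, with weight $1-t^{d_i}$;
\item staying at $\mu$, with weight $1-a+at^{d_h}-t^{d_0}(1+t-t^{d_1+1})$.
\end{itemize}
\end{cor}

At $t=0$ this gives, in a single formula, the four identities of \cite[Sec.~8]{HKKO} between cylindric standard tableaux and vacillating tableaux.

In the next statement an oscillating tableau is a walk on partitions in which each step adds or removes one cell. The weight $\psi_T$ of a standard or oscillating tableau is the product of the coefficients \eqref{eq:psi} of its steps, in type $A_{m-1}$ or $B_h$ respectively.

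\begin{cor}
Let $m=2h$, $\tau=mg+w\ep$ and $0\le s\le w$. Then
\[
\sum_Tb_{\operatorname{sh}(T)}\psi_T=b_{(s)}\sum_O\psi_O .
\]
Here $T$ runs over the $(m,w)$-cylindric standard tableaux of size $n$ with $s$ odd columns, and $O$ runs over the $n$-step oscillating tableaux from $\emptyset$ to $(s)$ in $\{\mu\in\Par(h):\mu_1+\mu_2\le w\}$. In particular, these two sets have the same cardinality.
\end{cor}

\begin{proof}
Take the coefficient of $x_1\cdots x_n$ in the first identity of \eqref{eq:M}, using $\cD_1=Y_1$. The weight of an oscillating tableau is $1/v_{(s)}$ times a product of factors $X_\ka$, and $v_{(s)}=[mg]_s/[g]_s$ stays nonzero as $\tau\to mg+w\ep$. The highest root of $B_h$ has height $m-1$. So the first step that leaves the region contributes the factor $[mg+w\ep]$, which tends to $0$. For the last claim let $g\to\ep$; all weights tend to $1$ as in Remarks~\ref{rem:M}(1).
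\end{proof}

For $w=\infty$ the unweighted statement is due to Burrill et al.\ \cite{BCFMM} and to Krattenthaler \cite{Kra}. For finite $w$ it is closely related to the twisted boundary conditions of conformal field theory \cite{PZ}. We close with the case that our method leaves open.

\begin{problem}
Find an analog of Theorem~\ref{thm:M} for the case where $m$ and $w$ are both odd.
\end{problem}

\end{document}
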